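# The $q$-Virasoro algebra and $B_l^{(1)}$: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li, Tan and Wang proved that the $q$-Virasoro algebra $D_S$ of a group of order $2l+1$ is the affine Kac–Moody algebra of type $B_l^{(1)}$. We give the isomorphism by one formula and verify it with a product rule, a first-order recurrence and finite Fourier inversion. We also give a short, independent proof of their theorem that $D_S$ is a covariant algebra for arbitrary $S$.

## 1. Introduction

### The algebra

Let $S$ be an abelian group with an injective character $\chi:S\to\mathbb C^\times$. We identify $S$ with its image and write it multiplicatively. Put
$$\lambda(u)=u-u^{-1},\qquad [n]_u=\frac{u^n-u^{-n}}{u-u^{-1}},$$
with $[n]_u=nu^{n-1}$ for $u=\pm1$. Thus $[-n]_u=-[n]_u$ and $[n]_{1/u}=[n]_u$.

In a formula, "$-\,(b\to b^{-1})$" means: subtract the whole preceding right-hand side with $b$ replaced by $b^{-1}$.

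The Lie algebra $D_S$ of [6, Definition 2.2] is generated by a central element $\mathbf c$ and elements $D_a(n)$, for $a\in S$ and $n\in\mathbb Z$, subject to
$$
\begin{aligned}
D_{1/a}(n)&=-D_a(n),\\
[D_a(n),D_b(m)]&=\lambda(a^mb^{-n})\,D_{ab}(n+m)+\delta_{n+m,0}\,[m]_{ab}\,\mathbf c\;-\;(b\to b^{-1}).
\end{aligned}\tag{1}
$$
For $S=q^{\mathbb Z}$ infinite, this is the $q$-Virasoro algebra of Belov and Chaltikian [1].

Let $S_+$ contain one element from each pair $\{a,a^{-1}\}\subset S$ with $a^2\ne1$. By (1), $D_S$ is spanned by $\mathbf c$ and the $D_a(n)$ with $a\in S_+$. Hence:

> $(*)$ A homomorphism from $D_S$ that sends this spanning family to a basis is an isomorphism.

### The main theorem

Let $N=2l+1\ge3$ and $R=\mathbb C[t,t^{-1}]$. Index the matrix units $E_{ij}$ of $\mathfrak{gl}_N$ by $-l\le i,j\le l$. The affine algebra $\mathfrak{gl}_N(R)\oplus\mathbb CK$ has $K$ central and
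$$[X,Y]=XY-YX+\tfrac12\omega(X,Y)K,\qquad \omega(At^r,Bt^{r'})=r\,\delta_{r+r',0}\operatorname{tr}(AB).$$
Let $\mathfrak{so}_N(R)$ consist of the matrices that change sign under the antidiagonal transposition $E_{ij}t^r\mapsto E_{-j,-i}t^r$. The subalgebra
$$\widehat{\mathfrak{so}}_N=\mathfrak{so}_N(R)\oplus\mathbb CK$$
is the affine Kac–Moody algebra of type $B_l^{(1)}$ in its standard realization [8, Chapter 7]. As in [6], no degree derivation is adjoined, and $B_1=A_1$.

**Theorem A** (explicit form of [6, Theorem 3.7]). *Let $|S|=N=2l+1$, so that $S$ is the group of $N$-th roots of unity. Put*
$$T_a(n)=\sum_{\substack{-l\le i,j\le l,\ r\in\mathbb Z\\ i-j+Nr=n}}a^{i+j}E_{ij}t^r .$$
*Then*
$$D_a(n)\longmapsto T_a(n)-T_{1/a}(n),\qquad \mathbf c\longmapsto -K$$
*defines an isomorphism $D_S\to\widehat{\mathfrak{so}}_N$.*

Section 2 contains the entire proof. Section 3 proves the other structure theorem of [6], that for every $S$ the algebra $D_S$ is the $S$-covariant algebra of an affine algebra $\widehat{\mathfrak g}_S$ (Theorem B). Neither proof uses the other, or any lemma of [6].

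### Previous work

Both theorems are due to Guo, Li, Tan and Wang [6], who had earlier treated the case where $q$ is not a root of unity [5]. Their proof of Theorem A has five stages:

1. Rewrite (1) with generating functions, construct $\mathfrak g_S$, and prove Theorem B.
2. Identify $\mathfrak g_S$ with $\mathfrak{so}_N$.
3. Replace the covariant algebra by a fixed-point subalgebra.
4. Apply the conjugacy theorem for automorphisms of finite order [8, Proposition 8.1].
5. Remove the resulting inner twist by a further isomorphism with a central correction.

Their later paper [7] identifies $D_S$, for odd $|S|$, with a trigonometric Lie algebra. It obtains type $B_l^{(1)}$ again through covariant algebras.

Trigonometric Lie algebras go back to Fairlie, Fletcher and Zachos [2]. Golenishcheva-Kutuzova and Lebedev [4] introduced the series $B$, $C$, $D$ and embedded them in algebras of infinite matrices. They also related them to affine algebras at special parameter values.

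### What is new

The contribution is the closed formula in Theorem A and its direct verification, which needs none of the five stages above.

Two ingredients are classical. The $T_a(n)$ are the usual difference operators representing the sine algebra (cf. [2, 4]). Reading a periodic operator on $\mathbb C[z,z^{-1}]$ as a matrix over $\mathbb C[z^N,z^{-N}]$ is also standard [9, Lecture 9].

The point is to use the *centred* basis $z^{-l},\dots,z^l$. In this basis, inversion of $a$ is the antidiagonal transposition, and the standard cocycle $\omega$ is exactly the $q$-integer in (1). So we land directly in the untwisted affine algebra, with no central correction.

The proof of Theorem B streamlines the known method. It also corrects the sign of the central element in the statement given in [6].

## 2. Proof of Theorem A

Give the monomial $E_{ij}t^r$ degree $i-j+Nr$, and let $\rho(k)$ be the integer nearest to $k/N$. For each $n$, column $j$ contains exactly one monomial of degree $n$. It is determined by $j+n=i+Nr$, so it has
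$$r=\rho(j+n),\qquad i+j\equiv 2j+n\pmod N.\tag{2}$$

**Step 1: the product.** Identify $R^N$ with $\mathbb C[z,z^{-1}]$ by taking $t=z^N$ and the basis $z^{-l},\dots,z^l$. Since $a^N=1$, (2) gives
$$T_a(n)z^k=a^{2k+n}z^{k+n}\qquad(k\in\mathbb Z).$$
Now $a^{2(k+m)+n}\,b^{2k+m}=a^mb^{-n}(ab)^{2k+n+m}$, and therefore
$$T_a(n)T_b(m)=a^mb^{-n}\,T_{ab}(n+m).\tag{3}$$

**Step 2: the cocycle.** Under $\omega$, the monomial $E_{ij}t^r$ pairs only with $E_{ji}t^{-r}$. That monomial has the opposite degree, and the value of the pairing is $r$. Put $u=ab$. By (2),
$$\omega(T_a(n),T_b(m))=\delta_{n+m,0}\,f(n),\qquad f(n)=\sum_{j=-l}^{l}\rho(j+n)\,u^{2j+n}.$$
Clearly $f(0)=0$. The difference $\rho(k+1)-\rho(k)$ is $1$ if $k\equiv l\pmod N$ and $0$ otherwise. So only the index $j\equiv l-n$ contributes to $f(n+1)-uf(n)$, and
$$f(n+1)-uf(n)=u^{2(l-n)+n+1}=u^{-n}\qquad(n\in\mathbb Z).$$
The sequence $[n]_u$ satisfies the same recurrence and also vanishes at $0$. Hence
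$$\omega(T_a(n),T_b(m))=\delta_{n+m,0}\,[n]_{ab}.\tag{4}$$

**Step 3: the relations.** Put $X_a(n)=T_a(n)-T_{1/a}(n)$, so that $X_{1/a}(n)=-X_a(n)$. By (3) and (4),
$$[T_a(n),T_b(m)]+[T_{1/a}(n),T_{1/b}(m)]=\lambda(a^mb^{-n})X_{ab}(n+m)+\delta_{n+m,0}[n]_{ab}K .$$
Subtract the same identity with $b^{-1}$ in place of $b$. The left side becomes $[X_a(n),X_b(m)]$. Since $[n]_uK=[m]_u(-K)$ when $n+m=0$, the elements $X_a(n)$ and $-K$ satisfy (1).

**Step 4: the basis.** Fix $n$. Since $N$ is odd, (2) shows that for each $s\in\mathbb Z/N$ there is exactly one monomial $M_s=E_{ij}t^r$ of degree $n$ with $i+j\equiv s$. Antidiagonal transposition preserves degree and sends $M_s$ to $M_{-s}$. So the degree-$n$ part of $\mathfrak{so}_N(R)$ has the basis $M_s-M_{-s}$, $1\le s\le l$.

By the definition of $T_a(n)$ and by Fourier inversion,
$$X_a(n)=\sum_{s\in\mathbb Z/N}a^s(M_s-M_{-s}),\qquad M_s-M_{-s}=\frac1N\sum_{a\in S}a^{-s}X_a(n).$$
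Thus the $l$ elements $X_a(n)$, $a\in S_+$, lie in this $l$-dimensional space and span it. As $n$ varies, they form together with $-K$ a basis of $\widehat{\mathfrak{so}}_N$. Step 3 and $(*)$ complete the proof. $\qquad\blacksquare$

## 3. Arbitrary $S$: the covariant algebra

Now let $S$ be any subgroup of $\mathbb C^\times$. Put
$$\big(\sigma(u),\tau(u)\big)=\begin{cases}(1/\lambda(u),\,0)&\text{if }u^2\ne1,\\ (0,\,u)&\text{if }u^2=1.\end{cases}$$
The two cases in the definition of the $q$-integer then combine into
$$[n]_u=\lambda(u^n)\sigma(u)+nu^n\tau(u).\tag{5}$$

We recall the definitions from [6]. The Lie algebra $\mathfrak g_S$ has generators $d_{a,x}$, for $a,x\in S$, with relations $d_{1/a,x}=-d_{a,x}$ and
$$[d_{a,x},d_{b,y}]=\delta_{y,abx}\,d_{ab,y/a}-\delta_{x,aby}\,d_{ab,ay}\;-\;(b\to b^{-1}).\tag{6}$$
It carries the bilinear form
$$\langle d_{a,x},d_{b,y}\rangle=\delta_{x,aby}\,\tau(ab)\;-\;(b\to b^{-1}).\tag{7}$$
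Write $v(n)=v\otimes t^n$. The affine algebra $\widehat{\mathfrak g}_S=(\mathfrak g_S\otimes R)\oplus\mathbb C\mathbf k$ has $\mathbf k$ central and
$$[v(n),w(m)]=[v,w](n+m)+n\,\delta_{n+m,0}\langle v,w\rangle\mathbf k .$$
The group $S$ acts by $g\cdot d_{a,x}(n)=g^nd_{a,gx}(n)$ and fixes $\mathbf k$. The *covariant algebra* $\widehat{\mathfrak g}_S/S$, a construction from [3, 10], is the quotient by the span of all $gv-v$, with bracket induced by
$$[v,w]_S=\sum_{g\in S}[gv,w].$$

**Theorem B** (cf. [6, Theorem 2.13]). *The form (7) is well defined, symmetric and invariant, and $\widehat{\mathfrak g}_S/S$ is a Lie algebra. The assignment*
$$d_{a,x}(n)\longmapsto x^{-n}\big(D_a(n)+\delta_{n,0}\,\sigma(a)\,\mathbf c\big),\qquad \mathbf k\longmapsto-\mathbf c$$
*induces an isomorphism $\widehat{\mathfrak g}_S/S\to D_S$.*

The first two steps of the proof justify the definitions. Step 1 realizes the auxiliary associative algebra of [6] by matrices, which makes associativity and the trace property automatic. Step 3 computes on orbit representatives, as [11] does for trigonometric algebras.

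**Proof. Step 1: the algebra $\mathfrak g_S$.** Let $\varepsilon^a$, $a\in S$, be the basis of the group algebra $\mathbb C[S]$. Among the finitely supported $S\times S$ matrices over $\mathbb C[S]$, consider the linearly independent elements $F_{a,x}=\varepsilon^aE_{x/a,\,ax}$. They satisfy
$$F_{a,x}F_{b,y}=\delta_{y,abx}\,F_{ab,y/a}.$$
Transposition combined with $\varepsilon^a\mapsto\varepsilon^{1/a}$ is an anti-involution, with $F_{a,x}^*=F_{1/a,x}$. The matrix trace followed by $\varepsilon^a\mapsto a$ is a trace, with $\operatorname{Tr}F_{a,x}=\tau(a)=\operatorname{Tr}F^*_{a,x}$.

Write $F^-=F-F^*$. For $F,G$ in the span of the $F_{a,x}$ we then have
$$[F^-,G^-]=[F,G^-]^-,\qquad \tfrac12\operatorname{Tr}(F^-G^-)=\operatorname{Tr}(G^-F).$$
So the $F_{a,x}^-$ satisfy the relations of $\mathfrak g_S$, and half the trace form takes the values (7) on them.

The $d_{a,x}$ with $a\in S_+$ span $\mathfrak g_S$, and their images $F^-_{a,x}$ are independent. They therefore form a basis, and (7) is a symmetric invariant form. The substitution $d_{a,x}\mapsto d_{a,gx}$ preserves the relations and the form, so $S$ acts on $\widehat{\mathfrak g}_S$ by automorphisms.

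**Step 2: the quotient.** The sum $[v,w]_S$ is finite by (6) and (7). It descends to the quotient because $[gv,w]_S=[v,w]_S$ and $[v,gw]_S=g[v,w]_S$. It is skew there because $[gv,w]\equiv-[g^{-1}w,v]$.

The map $[v,\cdot\,]_S$ is a derivation of $\widehat{\mathfrak g}_S$ commuting with $S$. It is therefore a derivation of $[\cdot,\cdot]_S$, which is the Jacobi identity.

Let $e_a(n)$ be the class of $d_{a,1}(n)$. Then $d_{a,x}(n)$ has class $x^{-n}e_a(n)$. For fixed $a\in S_+$ and $n$, the group $S$ permutes the basis vectors $x^nd_{a,x}(n)$ transitively. Hence $\mathbf k$ and the $e_a(n)$ with $a\in S_+$ form a basis of the quotient.

**Step 3: the relations.** Put $u=ab$. In the sum $\sum_g g^n[d_{a,g}(n),d_{b,1}(m)]$, the displayed Kronecker symbols in (6) and (7) select $g=u^{-1}$ and $g=u$. Since $u^{-n}a^{n+m}=a^mb^{-n}$, we get
$$[e_a(n),e_b(m)]_S=\lambda(a^mb^{-n})\,e_{ab}(n+m)+\delta_{n+m,0}\,n(ab)^n\tau(ab)\,\mathbf k\;-\;(b\to b^{-1}).\tag{8}$$

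Put $e'_a(n)=e_a(n)+\delta_{n,0}\sigma(a)\mathbf k$, so that $e'_{1/a}(n)=-e'_a(n)$. When $n+m=0$ we have $\lambda(a^mb^{-n})=-\lambda(u^n)$. So rewriting (8) in terms of the $e'$ turns its displayed central term into
$$\big(\lambda(u^n)\sigma(u)+nu^n\tau(u)\big)\mathbf k=[n]_u\mathbf k=[m]_u(-\mathbf k),$$
by (5). Thus the $e'_a(n)$ and $-\mathbf k$ satisfy (1). By Step 2 and $(*)$ they define an isomorphism $D_S\to\widehat{\mathfrak g}_S/S$, whose inverse is the stated map. $\qquad\blacksquare$

**The sign of the centre.** The August 2017 version of [6] states this map with $\mathbf k\mapsto\mathbf c$. With the definitions printed there, the minus sign is necessary. Indeed, for $|S|=3$ and $a\ne1$, formulas (1) and (8) give
$$[D_a(3),D_a(-3)]=3\mathbf c,\qquad [e_a(3),e_a(-3)]_S=-3\mathbf k .$$
This is only a matter of normalization. Replacing $\mathbf c$ by $-\mathbf c$ in (1) removes the minus signs on the central elements in Theorems A and B, and on the level below.

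### The consequence for modules

In [6], the module correspondence is deduced from Theorem B by quoting a general theorem of Li. We record that deduction for completeness and claim no simplification of Li's theorem. For an injective character, it reads as follows.

> **[10, Theorem 4.9].** Let $\mathfrak g$ be a Lie algebra with a symmetric invariant form. Let $\Gamma$ be a group of form-preserving automorphisms, with an injective character. Suppose that for all $v,w\in\mathfrak g$, both $[gv,w]$ and $\langle gv,w\rangle$ vanish for all but finitely many $g\in\Gamma$. Then the formula $Y_W(v,z)=\sum_n v(n)z^{-n-1}$, $v\in\mathfrak g$, identifies restricted $\widehat{\mathfrak g}/\Gamma$-modules $W$ of level $\ell$ with equivariant quasi modules for the affine vertex algebra $V_{\widehat{\mathfrak g}}(\ell,0)$.

Here *level $\ell$* means that the central generator acts as $\ell$. *Restricted* means that, for each $v$, every vector is killed by $v(n)$ for all large $n$.

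The hypotheses hold for $(\mathfrak g_S,S)$ by Steps 1 and 2. The action is faithful unless $|S|\le2$, in which case $\mathfrak g_S=0$ and the conclusion is trivial. Theorem B therefore gives [6, Theorem 2.20], with the sign adjusted.

**Corollary.** *Restricted $D_S$-modules of level $\ell$ are exactly the equivariant quasi $V_{\widehat{\mathfrak g}_S}(-\ell,0)$-modules, via*
$$Y_W(d_{a,x},z)=\sum_{n\in\mathbb Z}x^{-n}D_a(n)z^{-n-1}+\ell\,\sigma(a)z^{-1}.$$

## References

1. A. A. Belov, K. D. Chaltikian, *$q$-deformation of Virasoro algebra and lattice conformal theories*, Mod. Phys. Lett. A 8 (1993).
2. D. B. Fairlie, P. Fletcher, C. K. Zachos, *Trigonometric structure constants for new infinite-dimensional algebras*, Phys. Lett. B 218 (1989).
3. M. Golenishcheva-Kutuzova, V. G. Kac, *$\Gamma$-conformal algebras*, J. Math. Phys. 39 (1998).
4. M. Golenishcheva-Kutuzova, D. Lebedev, *Vertex operator representation of some quantum tori Lie algebras*, Comm. Math. Phys. 148 (1992), 403–416.
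5. H. Guo, H. Li, S. Tan, Q. Wang, *$q$-Virasoro algebra and vertex algebras*, arXiv:1401.4828.
6. H. Guo, H. Li, S. Tan, Q. Wang, *$q$-Virasoro algebra and affine Kac-Moody Lie algebras*, arXiv:1708.03461. Numbering refers to the August 2017 version.
7. H. Guo, H. Li, S. Tan, Q. Wang, *Trigonometric Lie algebras, affine Kac-Moody Lie algebras, and equivariant quasi modules for vertex algebras*, arXiv:2207.12257.
8. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
9. V. G. Kac, A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
10. H. Li, *On certain generalizations of twisted affine Lie algebras and quasimodules for $\Gamma$-vertex algebras*, J. Pure Appl. Algebra 209 (2007); arXiv:math/0605155.
11. H. Li, S. Tan, Q. Wang, *Trigonometric Lie algebras, affine Lie algebras, and vertex algebras*, arXiv:1808.04587.
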